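# Light Spanners of General Networks in Near-Optimal Distributed Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized distributed algorithm that, for any fixed $\varepsilon>0$ and any integer $k\ge2$, computes a $(2k-1)(1+\varepsilon)$-spanner of an arbitrary weighted $n$-node network. The spanner has $O(n^{1+1/k})$ edges and weighs $O(n^{1/k})$ times as much as a minimum spanning tree. The algorithm takes $\tilde O(D+\sqrt n)$ rounds with logarithmic-size messages, where $D$ is the hop diameter. Size and weight match the best sequential bounds, and the running time is optimal up to polylogarithmic factors. The best earlier algorithm, due to Elkin, Filtser and Neiman, loses a factor of $k$ in both size and weight and takes $\tilde O(D+n^{1/2+1/(4k+2)})$ rounds. Our method also gives $(1+\varepsilon)$-spanners of constant lightness for minor-free networks in $\tilde O(D)$ rounds, and parallel algorithms with polylogarithmic depth and near-linear work. We carry the relaxed greedy scheme of Damian, Pandit and Pemmaraju from geometric networks to general graphs, replacing its geometric arguments by a spanning tree that is improved through simultaneous edge exchanges.

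## 1 Introduction

Consider a connected graph $G=(V,E)$ with $n$ vertices, $m$ edges and positive edge weights $w$. A spanning subgraph $G'$ is a *$t$-spanner*, or has *stretch* $t$, if $d_{G'}(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$. Its *size* is its number of edges. Its *lightness* is $w(G')/W$, where $W$ is the weight of a minimum spanning tree (MST) of $G$. We ask whether a network can find a spanner of itself as sparse and as light as the sequential constructions guarantee, in about the time it needs to find an MST. We show that it can.

### 1.1 Network model

We work in the CONGEST model [20]. The graph $G$ is also the communication network, and $D$ is its diameter in hops. Vertices have distinct identifiers of $O(\log n)$ bits and know the weights of their incident edges. Weights are integers between $1$ and $n^{O(1)}$. In one synchronous round, $O(\log n)$ bits can cross each edge in each direction. At termination each vertex must know which of its edges belong to $G'$. The notation $\tilde O$ hides factors polylogarithmic in $n$, and "with high probability" means with probability $1-n^{-c}$ for any desired constant $c$.

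### 1.2 Our result

**Theorem 1.** *Let $k\ge2$ be an integer and let $1/n\le\varepsilon\le1/2$. There is a randomized algorithm that takes $\tilde O((D+\sqrt n)/\varepsilon^2)$ rounds and, with high probability, computes a $(2k-1)(1+\varepsilon)$-spanner of $G$ of size $O(n^{1+1/k}\varepsilon^{-1}\log\frac1\varepsilon)$ and lightness $O(n^{1/k}\varepsilon^{-3}\log\frac1\varepsilon)$.*

For fixed $\varepsilon$, the bounds compare as follows.

| | Size | Lightness | Rounds |
|---|---|---|---|
| Elkin, Filtser, Neiman [10] | $O(kn^{1+1/k})$ | $O(kn^{1/k})$ | $\tilde O(D+n^{1/2+1/(4k+2)})$ |
| Theorem 1 | $O(n^{1+1/k})$ | $O(n^{1/k})$ | $\tilde O(D+\sqrt n)$ |

For $k=2$ the term $n^{3/5}$ becomes $\sqrt n$. For $k=\lceil\log_2 n\rceil$ the lightness falls from $O(\log n)$ to a constant.

The weight of a light spanner approximates $W$, and approximating $W$ within any polynomial factor takes $\tilde\Omega(D+\sqrt n)$ rounds [9, 10]. Under Erdős's girth conjecture, some unweighted graphs require size $\Omega(n^{1+1/k})$ and lightness $\Omega(n^{1/k})$ for every stretch below $2k+1$. Thus, apart from the factor $1+\varepsilon$ in the stretch, Theorem 1 settles the problem for fixed $\varepsilon$. We do not claim that the dependence on $\varepsilon$ is optimal.

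### 1.3 Spanners in distributed computing

Sparse spanners can be computed locally. Baswana and Sen [3] obtain stretch $2k-1$ and size $O(kn^{1+1/k})$. For unweighted graphs, Elkin and Neiman [11] remove the factor $k$, using the random shifts of Miller, Peng, Vladu and Xu [19]. These algorithms do not bound the lightness.

Damian, Pandit and Pemmaraju [8] compute light $(1+\varepsilon)$-spanners of quasi unit ball graphs in $O(\log n\log^*n)$ rounds. They group edges into bins of similar length, cluster the partial spanner at a small fraction of that length, and decide about all edges of a bin at once. The partial spanner is updated only between bins. Eppstein and Khodabandeh [12] reduce the time for unit ball graphs to $O(\log^*n)$. Both analyses depend on bounded dimension.

For general graphs, the closest work is [10]. It cuts an Euler tour of the MST into short intervals at each scale and applies [11] to the graph of intervals. The factor $k$ arises because every scale is charged separately to the MST. The extra power of $n$ in the running time comes from simulating [11] on long intervals. This left open whether either loss is necessary.

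### 1.4 Light spanners in sequential computing

The greedy algorithm [1] scans the edges by increasing weight and keeps an edge when the edges already kept stretch it too much. At stretch $(2k-1)(1+\varepsilon)$, Chandra et al. [6] bounded its lightness by $O_\varepsilon(kn^{1/k})$. Chechik and Wulff-Nilsen [7] gave a construction without the factor $k$, and the best existential bound is now $O(n^{1/k}/\varepsilon)$ [4, 18]. Borradaile, Le and Wulff-Nilsen [5] proved that minor-free graphs have $(1+\varepsilon)$-spanners of constant lightness. Le and Solomon [18] developed a general reduction from light spanners to sparse ones.

The proofs in [5, 7, 18] build a hierarchy of clusters and pay for new edges with a potential. We borrow that outline from them. We also borrow the separation of scales by a factor $\Theta(1/\varepsilon)$, and the distinction between branching and path-like parts of a tree. Their cluster hierarchies are formed sequentially, and we use a different device.

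### 1.5 Summary of our contributions

1. We keep the bins, clusters and lazy updates of [8], but answer its distance queries in a single spanning tree. All queries of a bin can then be answered together, in any graph.
2. After each bin we exchange many tree edges at once for edges that the tree stretches too much. Three orderings of the tree certify that the result is again a tree.
3. We measure progress by the length that remains when the tree is trimmed from its leaves. Each cluster that needs new edges pays for them by reducing this length, so all scales of a pass share one charge to the MST.
4. We show that duplicate edges between clusters need not be eliminated exactly. Whenever global elimination is too slow, elimination within subtrees of $O(\sqrt n)$ hops is accurate enough.

### 1.6 Extensions to our main result

The following statements are proved in Section 3.3. Each holds with high probability.

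**Theorem 2.**

*(a) If $G$ is $K_h$-minor-free for a fixed, known $h\ge3$, then a $(1+\varepsilon)$-spanner of lightness $O(h\sqrt{\log h}\,\varepsilon^{-3}\log\frac1\varepsilon)$ can be computed in $\tilde O(D/\varepsilon^2)$ rounds.*

*(b) The spanners of Theorem 1 and of part (a) can be computed on a PRAM with $\tilde O(m/\varepsilon^2)$ work and $\tilde O(1/\varepsilon^2)$ depth.*

*(c) For $1/n\le\eta\le1$, every graph has an $O(\eta^{-1}\log n)$-spanner of size $O(n)$ and lightness $1+\eta$ that can be computed in $\tilde O(D+\sqrt n)$ rounds.*

## 2 Sequential Tree Exchange Algorithm

We first describe and analyze the algorithm without regard to communication. We assume that $1/\varepsilon$ is an integer and aim for stretch $t(1+\varepsilon)^2$, where $t$ is $2k-1$ or $1$. Decreasing $\varepsilon$ by a constant factor gives the stated bounds.

Multiply all weights by $24/\varepsilon$. For $j=0,1,\dots$ let

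$$L_j=\frac{24}{\varepsilon}(1+\varepsilon)^j,\qquad r_j=\Big\lfloor\frac{\varepsilon L_j}{24}\Big\rfloor,\qquad E_j=\Big\{e\in E:\ \frac{L_j}{1+\varepsilon}<w(e)\le L_j\Big\}.$$

The first $O(\varepsilon^{-1}\log n)$ bins $E_j$ cover $E$, and $\varepsilon L_j/48\le r_j\le\varepsilon L_j/24$. Let $s=O(\varepsilon^{-1}\log\frac1\varepsilon)$ be the least integer with $(1+\varepsilon)^s\ge144/\varepsilon$. Then

$$r_{j+s}\ge3L_j.\tag{1}$$

Fix an MST $T$ and a root vertex $z$. The output $G'$ starts as $T$. The algorithm makes $s$ *passes*, one for each residue modulo $s$. A pass handles the bins with that residue in increasing order, one *phase* per bin. It keeps a spanning tree $S\subseteq G'$ rooted at $z$, and it begins with $S=T$.

### 2.1 Processing a Bin

Phase $j$ has four steps: (i) computing clusters, (ii) selecting query edges, (iii) sparsifying the cluster graph, and (iv) exchanging tree edges. Within the phase we write $L=L_j$ and $r=r_j$. Ancestors, depths and tree paths refer to $S$ as it stands at the start of the phase. Depths are weighted.

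#### 2.1.1 Computing Clusters

Choose $\theta$ uniformly from $\{0,\dots,r-1\}$. The *layer* of a vertex $v$ is $\lfloor(d_S(z,v)+\theta)/r\rfloor$. A tree edge from a parent $u$ to a child $v$ is *tall* if $d_S(u,y)>2r$ for some vertex $y$ at or below $v$. It is a *link* if it is tall and its ends lie in different layers.

The *clusters* are the components of $S$ after the links are deleted. The highest vertex of a cluster $X$ is $\operatorname{top}(X)$. Clusters and links form a rooted tree $\mathcal T$.

**Lemma 3.**

*(a) Every vertex of $X$ is at tree distance less than $3r$ from $\operatorname{top}(X)$.*

*(b) If $Y$ lies $i$ links below $X$, then $d_S(\operatorname{top}(X),\operatorname{top}(Y))\ge(i-1)r$.*

*(c) Given $S$, a tree edge $f$ is a link with probability at most $\min\{1,w(f)/r\}$.*

*Proof.* On a downward path inside $X$, the tall edges form an initial segment. None of them is a link, so this segment stays in one layer and has length less than $r$. The rest of the path begins with an edge that is not tall and has length at most $2r$. This gives (a). Each link increases the layer, which gives (b). The ends of $f$ lie in different layers for exactly $\min\{r,w(f)\}$ values of $\theta$, which gives (c). ∎

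#### 2.1.2 Selecting Query Edges

An edge $uv\in E_j$ is *covered* if $d_S(u,v)\le(1+\varepsilon)L$. Otherwise it is a *query edge*. By Lemma 3(a), the ends of a query edge lie in different clusters. A cluster is *active* if it contains an end of a query edge, and $N_j$ is the number of active clusters.

The *cluster graph* $Q_j$ is the simple unweighted graph on the active clusters in which two clusters are adjacent if a query edge joins them.

#### 2.1.3 Sparsifying the Cluster Graph

This step adds to $G'$ a set $A_j$ of query edges with two properties.

- **(A1)** The images of these edges form a $t$-spanner of $Q_j$.
- **(A2)** Conditioned on everything done before this step, $\mathbb E|A_j|\le\gamma N_j$.

Here $\gamma\ge1$ is a parameter. The analysis in Section 2.2 uses nothing else about $A_j$.

For general graphs we take $t=2k-1$ and use the random shift method [11, 19], with geometric shifts as in [13]. We include the proofs because Section 3 needs the details.

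Let $N=N_j\ge1$ and $\nu=\lceil(2N)^{1/k}\rceil$. Each active cluster $Z$ independently draws an integer $a_Z\ge0$ with $\Pr[a_Z\ge i]=\nu^{-i}$, conditioned on $a_Z\le k-1$. Its *shift* $\delta_Z$ is $a_Z$ plus a fraction in $(0,1)$ that encodes the identifier of $\operatorname{top}(Z)$.

For $X$ in the same component of $Q_j$ as $Z$, the *value* of $Z$ at $X$ is $\delta_Z-d_{Q_j}(X,Z)$. The values at $X$ have distinct fractional parts. Let $M(X)$ be the largest of them, and let the *center* $c(X)$ be the cluster attaining it. A *rival* of $X$ is a cluster whose value at $X$ is at least $M(X)-1$. Edges are selected by two rules.

1. If $c(X)\ne X$, select one query edge from $X$ to a neighbor $Y$ with $M(Y)=M(X)+1$.
2. A query edge between clusters $X$ and $Y$ with $c(X)\neq c(Y)$ and $M(X)<M(Y)$ has *key* $(X,c(Y))$. Select at least one edge for each key that occurs.

**Lemma 4.** *The selected edges satisfy (A1). If $(X,Z)$ is a key, then $Z$ is a rival of $X$.*

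*Proof.* The values of $M$ at adjacent clusters differ by at most $1$. Hence the next cluster on a shortest path from $X$ to $c(X)$ qualifies for Rule 1. Any cluster that qualifies has the same center as $X$, because the fractional part identifies the center, and it is one hop closer to that center. Also $d_{Q_j}(X,c(X))=\delta_{c(X)}-M(X)<k$, since $M(X)\ge\delta_X>0$. So any two clusters with the same center are joined by at most $2k-2$ selected edges.

Now let an edge between $X$ and $Y$ have key $(X,c(Y))$. Some selected edge joins $X$ to a cluster with center $c(Y)$, so at most $2k-1$ selected edges join $X$ to $Y$. Finally, the value of $c(Y)$ at $X$ is at least $M(Y)-1>M(X)-1$. ∎

**Lemma 5.** *A cluster has at least $i$ rivals with probability at most $2(1-1/\nu)^{i-1}$. In particular, its expected number of rivals is at most $2\nu$.*

*Proof.* First draw the $a_Z$ without the upper bound $k-1$. Condition on the $i$-th largest value $y$ at $X$, on the cluster that has it, and on the set of $i-1$ clusters with larger values. These larger values remain independent. By memorylessness, each exceeds $y+1$ with probability at least $1/\nu$. If $X$ has $i$ rivals, none of them exceeds $y+1$, and this has probability at most $(1-1/\nu)^{i-1}$.

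All $a_Z$ are at most $k-1$ with probability at least $1-N\nu^{-k}\ge1/2$. Conditioning on this event therefore at most doubles the bound. ∎

Selecting exactly one edge per key thus gives (A2) with $\gamma=O(n^{1/k})$.

#### 2.1.4 Exchanging Tree Edges

Put $b=240/\varepsilon+1$, so that $(b-1)r\ge5L$. A cluster is *special* if it contains $z$ or if its number of children in $\mathcal T$ is not one. The *window* of a cluster $X$ is the set of clusters within $b$ hops of $X$ in $\mathcal T$. We call $X$ *regular* if its window contains no special cluster. The window of a regular cluster is a vertical path in $\mathcal T$.

Every active regular cluster $X$ fixes one query edge $e_X=uv$ with $u\in X$. The cluster $Y$ containing $v$ is the *target* of $X$. Let $f_X$ be the first link on the tree path from $u$ to $v$.

Order the children of each vertex arbitrarily. The *type* of $X$ is

- *left* if $\operatorname{top}(Y)$ precedes $\operatorname{top}(X)$ in preorder,
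- *down* if $\operatorname{top}(Y)$ is a descendant of $\operatorname{top}(X)$, and
- *right* otherwise.

One of the three types is drawn uniformly at random for the whole phase. Independently, each active regular cluster becomes a *candidate* with probability $1/(10b)$. A candidate $X$ *wins* if it has the drawn type and neither $X$ nor its target lies in the window of another candidate.

For all winners $X$ simultaneously, we replace $f_X$ by $e_X$ in $S$ and add $e_X$ to $G'$. Let $S'$ be the resulting graph and $g_j$ the number of winners. The next phase of the pass starts from $S'$.

**Lemma 6.** *Given the clusters, each active regular cluster wins with probability between $1/(60b)$ and $1/(10b)$.*

*Proof.* If a cluster $Z$ lies in the window of a regular cluster $X'$, then both lie on the same maximal path of non-special clusters, at most $b$ hops apart. For a given $Z$ there are at most $2b+1$ such $X'$. Hence at most $4b+2\le5b$ other clusters can block $X$, and with probability at least $1/2$ none of them is a candidate. This event, the candidacy of $X$ and the choice of type are independent. ∎

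**Lemma 7.** *$S'$ is a spanning tree.*

*Proof.* Winners are more than $b$ hops apart, so the links $f_X$ are distinct. We order the winners so that $f_{X'}$ can lie on the tree path of $e_X$ only if $X'$ comes no later than $X$. Let $Y$ be the target of $X$.

For types left and right, $f_{X'}$ is the link from $X'$ to its parent. If it lies on the path of $e_X$, then $X'$ equals or is an ancestor of $X$ or $Y$. For type left, $X'$ then comes no later than $X$ in preorder. For type right, $Y$ follows $X$ in postorder, so $X'$ comes no later than $X$ in reverse postorder.

For type down, $f_{X'}$ is the link from $X'$ to its only child. If it lies on the path of $e_X$, then $X'$ equals or is a descendant of $X$, and postorder works.

Now perform the exchanges one at a time, from the last winner to the first. When $X$ is reached, the tree path of $e_X$ in $S$ is still intact and contains $f_X$. So each exchange preserves a spanning tree. ∎

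**Lemma 8.** *In phase $j$, every edge on the tree path of an edge of $E_j$ has weight at most $L_j$.*

*Proof.* By induction, earlier phases of the pass inserted and removed only edges of weight at most $L_j$. So $S$ and $T$ have equally many edges of weight at most $L_j$. In $T$ these edges form a spanning forest of the subgraph of $G$ consisting of all edges of weight at most $L_j$. In $S$ they form a forest of the same size in that subgraph, and hence also a spanning forest of it. This proves the claim for phase $j$. In particular $w(f_X)\le L_j$ for every winner, which continues the induction. ∎

### 2.2 The Three Desired Properties

We bound the stretch, the size and the weight of $G'$, in this order.

**Theorem 9.** *$G'$ is a $t(1+\varepsilon)^2$-spanner of $G$.*

*Proof.* It suffices to consider an edge $e\in E_j$. If $e$ is covered, then $S\subseteq G'$ contains a path of length at most $(1+\varepsilon)L$ between its ends. Otherwise (A1) gives a path through at most $t$ edges of $A_j$ and $t+1$ clusters. Each cluster can be crossed inside $S$ at cost less than $6r\le\varepsilon L/4$, so this path has length at most $t(1+\varepsilon)L$. In both cases we use $L<(1+\varepsilon)w(e)$. ∎

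**Theorem 10.** *The expected size of $G'$ is $O(\gamma n\,\varepsilon^{-1}\log\frac1\varepsilon)$.*

*Proof.* Fix a pass, and let sums over $j$ range over its phases. Write $S_j$ for the tree at the start of phase $j$. By Lemma 8, every active cluster touches a link of weight at most $L_j$. Lemma 3(c) therefore gives

$$\sum_j\mathbb E N_j\le2\,\mathbb E\sum_j\ \sum_{f\in S_j,\ w(f)\le L_j}\min\{1,w(f)/r_j\}.$$

Consider one edge $f$. The first phase with $L_j\ge w(f)$ contributes at most $1$. By (1), the $i$-th phase after it contributes at most $3^{-i}$. So $f$ contributes at most $2$ in total.

At most $n+\sum_jg_j$ edges ever belong to the tree. With Lemma 6 we obtain

$$\sum_j\mathbb EN_j\le4n+\frac{4}{10b}\sum_j\mathbb EN_j,$$

and hence $\sum_j\mathbb EN_j\le5n$. Phase $j$ adds $|A_j|+g_j$ edges, which is at most $(\gamma+1)\mathbb EN_j$ in expectation. There are $s$ passes. ∎

For the weight bound we view $S$ as a union of segments, an edge $f$ having length $w(f)$. Thus a *point* of $S$ may lie inside an edge. The *height* of a point $x$ is the largest distance from $x$ to a vertex at or below $x$.

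For $a>0$, the *$a$-core* of $S$ consists of $z$ and all points of height at least $a$. It is closed and connected. Let $\Phi_a(S)$ be its length. This quantity does not increase with $a$, and $\Phi_a(T)\le W$.

**Lemma 11.** *Every vertex is within distance $a$ of the $a$-core. Conversely, if $K\subseteq S$ is closed and connected, contains $z$, and is within tree distance $a$ of every vertex, then $\Phi_a(S)$ is at most the length of $K$.*

*Proof.* The point at distance $a$ above a vertex belongs to the core. If there is no such point, the vertex is within distance $a$ of $z$.

For the converse, let $x\notin K$. No point below $x$ is in $K$, and $x$ has positive distance from $K$. Every vertex at or below $x$ reaches $K$ through $x$, so it is at distance less than $a$ from $x$. Thus $x$ is not in the core. ∎

The next two lemmas pay for irregular and regular clusters, respectively.

**Lemma 12.** *If $\mathcal T$ has more than one cluster and $I$ of its clusters are not regular, then $\Phi_r(S)-\Phi_{3r}(S)\ge Ir/(6b)$.*

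*Proof.* Let $\lambda\ge1$ be the number of childless clusters. At most $\lambda-1$ clusters have two or more children, so at most $2\lambda$ are special. The remaining clusters form at most $2\lambda$ maximal vertical paths, since each such path is identified by the special child of its lowest member. On each path, all but at most $2b$ clusters are regular. Hence $I\le2\lambda+4b\lambda\le6b\lambda$.

Let $X$ be childless and let $y$ be its deepest vertex. The link above $X$ is tall. So the points at distance between $r$ and $2r$ above $y$ lie in $X$ or on that link, below its upper end. The height of each such point is its distance from $y$. These points therefore form a segment of length $r$ that lies in the $r$-core and misses the $3r$-core. The segments of different childless clusters are disjoint, so the difference is at least $\lambda r$. ∎

**Lemma 13.** $\Phi_{3L}(S')\le\Phi_{3r}(S)-g_j\,\varepsilon L/2$.

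*Proof.* Let $K$ be the $3r$-core of $S$. For a vertex $y$, let its *anchor* $\hat y$ be the lowest point of $K$ at or above $y$. Then $d_S(y,\hat y)\le3r$. Throughout we use $6r\le\varepsilon L/4<L$.

*The core near a winner.* Let $X$ be a winner and put $o=\operatorname{top}(X)$. List its window from top to bottom as $X_{-b},\dots,X_b$, and let $X_{b+1}$ be the child of $X_b$. Let $\Pi$ be the tree path from $\operatorname{top}(X_{-b})$ to $\operatorname{top}(X_{b+1})$. By Lemma 3(b), both ends of $\Pi$ are at distance at least $5L$ from $o$. Consequently, so is every vertex outside the window.

We claim that $K$ and $\Pi$ coincide within distance $4L$ of $o$. A point of $\Pi$ in this range has height at least $L\ge3r$, so it is in $K$.

Conversely, let $x\in K$ be in this range. Then $x$ is below $\operatorname{top}(X_{-b})$. Some cluster top lies at or below $x$, since otherwise Lemma 3(a) would make the height of $x$ less than $3r$. Every cluster top below $\operatorname{top}(X_{-b})$ lies on $\Pi$ or below its lower end. As $x$ is too close to $o$ to be below that end, it lies on $\Pi$. This proves the claim.

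*The segment of a winner.* Let $e_X=uv$ with $u\in X$. Since $o\in K$, the anchor $\hat u$ lies between $o$ and $u$, within distance $3r$ of $o$. Since $d_S(u,v)>(1+\varepsilon)L>6r$, we have $\hat u\ne\hat v$. The tree path from $u$ to $v$ therefore climbs to $\hat u$, follows $K$ to $\hat v$, and descends to $v$.

Let $\sigma_X$ be the initial part, of length $\min\{2L,d_S(\hat u,\hat v)\}$, of the path from $\hat u$ to $\hat v$. Then

$$|\sigma_X|\ge(1+\varepsilon)L-6r.\tag{2}$$

The segment $\sigma_X$ stays within distance $2L+3r$ of $o$. By the claim, its interior points have degree two in $K$ and differ from $z$.

The link $f_X$ lies on $\Pi$, has one end in $X$, and has weight at most $L$ by Lemma 8. It therefore lies in $K$, and within distance $L+6r\le2L$ of $\hat u$. It also lies on the path from $u$ to $v$. Hence $f_X\subseteq\sigma_X$.

*Different winners do not interfere.* Let $X'$ be another winner. Neither $X'$ nor its target is in the window of $X$. So $\operatorname{top}(X')$ and both ends of $e_{X'}$ are at distance at least $5L$ from $o$. The segment $\sigma_{X'}$ and the anchors of both ends of $e_{X'}$ are then at distance at least $3L-3r>2L+3r$ from $o$.

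Thus the segments are pairwise disjoint. No segment contains in its interior the anchor of an end of an inserted edge. For the ends of $e_X$ itself, this holds by the definition of $\sigma_X$.

*A short subtree of $S'$.* Form $K^+\subseteq S'$ from $K$ as follows. For each winner, delete the interior of $f_X$, and add $e_X=uv$ together with the tree paths from $u$ to $\hat u$ and from $v$ to $\hat v$.

What remains of $S'$ outside $K^+$ consists of pendant subtrees of $S$ that contain no end of an inserted edge. These subtrees are also pendant in $S'$, which is a tree by Lemma 7. So $K^+$ is connected.

By the preceding paragraphs, the two pieces of $\sigma_X$ on either side of $f_X$ are pendant paths of $K^+$, attached at the ends of $\sigma_X$. They may have length zero. Deleting the interiors of all the segments therefore leaves a closed connected set $K'\subseteq S'$ that contains $z$.

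In $S'$, every vertex $y$ still reaches $\hat y$ within distance $3r$. The point $\hat y$ is not interior to any $f_X$, because the lower end of $f_X$ is in $K$. If $\hat y\notin K'$, then it lies on one of the pendant pieces, within distance $2L$ of $K'$. Hence every vertex is within distance $3L$ of $K'$.

Each winner adds length at most $L+6r$ and deletes length $|\sigma_X|$. By (2), the net saving is at least $\varepsilon L-12r\ge\varepsilon L/2$. Lemma 11 completes the proof. ∎

**Theorem 14.** *The expected weight of $G'$ is $O(\gamma W\varepsilon^{-3}\log\frac1\varepsilon)$.*

*Proof.* Condition on the tree and the clusters of phase $j$. Suppose that $R$ active clusters are regular. By Lemma 6, $\mathbb Eg_j\ge R/(60b)$. Lemmas 12 and 13, with $\varepsilon L/2\ge12r$, give

$$\mathbb E\big[\Phi_r(S)-\Phi_{3L}(S')\big]\ \ge\ \frac{(N_j-R)\,r}{6b}+\frac{12\,rR}{60b}\ \ge\ \frac{N_j\,r}{6b}\ =\ \Omega(\varepsilon^2L_jN_j).$$

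If there is only one cluster, then $N_j=0$ and the inequality is immediate.

By (1), the next phase of the pass starts with $\Phi_{r_{j+s}}(S')\le\Phi_{3L}(S')$. The potential starts at no more than $W$ and is never negative. Summing over the phases of a pass gives

$$\sum_jL_j\,\mathbb EN_j=O(W/\varepsilon^2).$$

Phase $j$ adds expected weight at most $(\gamma+1)L_j\,\mathbb EN_j$, and there are $s$ passes. ∎

## 3 Distributed Tree Exchange Algorithm

We now implement each phase in $\tilde O((D+\sqrt n)/\varepsilon)$ rounds. Only Step (iii) departs from the description in Section 2.

### 3.1 Communication Primitives

Suppose that each vertex holds a value of polylogarithmically many bits, and that values are combined by an operation such as sum or minimum. An *aggregation* takes a partition of $V$ into connected parts and tells each vertex the combined value of its part. A *tree computation* roots a given spanning tree at $z$ and tells each vertex the combined value of its ancestors, or of its descendants. We use the following known results.

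**Fact 15.**

*(a) An MST, an aggregation and a tree computation each take $\tilde O(D+\sqrt n)$ rounds with high probability. If $G$ excludes a fixed minor, each takes $\tilde O(D)$ rounds [14, 15, 17].*

*(b) A spanning tree can be split in $\tilde O(D+\sqrt n)$ rounds into $O(\sqrt n)$ vertex-disjoint subtrees, called fragments, each of hop diameter $O(\sqrt n)$ [17].*

*(c) Suppose that the vertices of a tree of hop diameter $\ell$ hold items of $O(\log n)$ bits with $\kappa$ distinct keys in all. Pipelining along the tree chooses one item per key, and informs its holder, in $O(\ell+\kappa)$ rounds [20].*

### 3.2 Distributed Processing of a Bin

#### 3.2.1 Distributed Clustering and Query Edge Selection

The root broadcasts $\theta$. Tree computations give each vertex its depth and the largest depth in its subtree, and these determine the links. An aggregation gives each vertex the identifier of its cluster top.

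To evaluate tree distances we use the usual heavy-path labels. Each vertex marks the edge to a child with the largest subtree. A root path contains $O(\log n)$ unmarked edges. With $O(\log n)$ tree computations, each vertex learns these edges and the depths of their ends. This list, together with its own depth, is its *label*.

Two labels determine the depth of the lowest common ancestor, and hence the tree distance and the ancestor relation. They also determine the preorder in which the marked child comes first and the other children follow by identifier. Neighbors exchange labels and so identify the query edges. Two further aggregations find the active clusters and $N_j$. We have shown the following.

**Theorem 16.** *Steps (i) and (ii) take $\tilde O(1)$ aggregations, tree computations and rounds of exchange between neighbors.*

#### 3.2.2 Distributed Sparsification of the Cluster Graph

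Each active cluster draws its shift at its top. The numbers $M(X)$ are obtained by $k-1$ iterations of the update

$$M(X)\leftarrow\max\Big\{\delta_X,\ \max_{Y\text{ adjacent to }X}M(Y)-1\Big\},$$

starting from $M(X)=\delta_X$. Each iteration takes one exchange between neighbors and one aggregation. Rule 1 takes one more aggregation.

Rule 2 is the obstacle, because a cluster can have both many keys and a large hop diameter. An edge with key $(X,Z)$ is held by its end in $X$. Writing $N=N_j$, we proceed in one of two ways.

- If $N^{1+1/k}\le\sqrt n$, we apply Fact 15(c) to a breadth-first search tree of $G$ and select exactly one edge per key.
- Otherwise we split $S$ into fragments by Fact 15(b). A *piece* is a nonempty intersection of a fragment with an active cluster. We apply Fact 15(c) to all pieces in parallel, selecting one edge per key in each piece.

**Theorem 17.** *For $2\le k=O(\log n)$, Step (iii) takes $\tilde O(D+\sqrt n)$ rounds with high probability, and satisfies (A1) and (A2) with $t=2k-1$ and $\gamma=O(n^{1/k})$.*

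*Proof.* Both methods select at least one edge per key, so Lemma 4 gives (A1). By Lemmas 4 and 5, each cluster has at most $2\nu=O(N^{1/k})$ keys in expectation. With high probability, every cluster has $O(\nu\log n)$ keys.

In the first case there are $O(N^{1+1/k}\log n)=\tilde O(\sqrt n)$ keys in all, so the time bound holds. The expected number of selected edges is $O(N^{1+1/k})=O(Nn^{1/k})$.

In the second case the pieces are vertex-disjoint subtrees of hop diameter $O(\sqrt n)$. Each has $O(\nu\log n)=\tilde O(\sqrt n)$ keys, because $k\ge2$. So the time bound holds again.

The pieces arise from the active clusters by deleting $O(\sqrt n)$ tree edges. There are thus $N+O(\sqrt n)$ of them, and they do not depend on the shifts. The expected number of selected edges is $O((N+\sqrt n)N^{1/k})$. In this case $N>n^{k/(2k+2)}$, so

$$N^{1-1/k}>n^{\frac{k-1}{2k+2}}=n^{\frac12-\frac1{k+1}}>n^{\frac12-\frac1k}.$$

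Hence $\sqrt n\,N^{1/k}<Nn^{1/k}$, which gives (A2). ∎

#### 3.2.3 Distributed Exchange of Tree Edges

Each cluster counts its children by an aggregation. Flooding $\mathcal T$ from the special clusters for $b$ steps identifies the regular clusters. Each active regular cluster picks $e_X$ by an aggregation. It then obtains its type, and with it $f_X$, by comparing the label of its top with that of its target's top. The root broadcasts the drawn type.

The candidates flood $\mathcal T$ for $b$ steps, and each cluster retains the two smallest candidate identifiers it has seen. A candidate $X$ is blocked exactly when its own list, or the list of its target, contains an identifier other than that of $X$. The winners notify the ends of $e_X$ and $f_X$.

**Theorem 18.** *Step (iv) takes $\tilde O(1/\varepsilon)$ aggregations and rounds of exchange between neighbors.*

### 3.3 Proofs of the Main Theorems

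*Proof of Theorem 1.* We may assume $k\le\lceil\log_2n\rceil$. Indeed, $n^{1/k}\le2$ at that value, and a larger $k$ only permits more stretch. There are $O(\varepsilon^{-1}\log n)$ phases over all passes. By Theorems 16–18 and Fact 15, they take $\tilde O((D+\sqrt n)/\varepsilon^2)$ rounds in total.

Theorem 9 gives the stretch. Theorems 10 and 14, with $\gamma=O(n^{1/k})$, give the size and weight in expectation. By Markov's inequality, a run meets both bounds within a factor of four with constant probability. We perform $O(\log n)$ independent runs, total the size and weight of each output in $O(D)$ rounds, and keep one that meets both bounds. ∎

*Proof of Theorem 2.* (a) Clusters are connected and disjoint, so $Q_j$ is a minor of $G$. Every subgraph of $Q_j$ therefore has average degree at most some integer $\alpha=O(h\sqrt{\log h})$ [21].

We implement Step (iii) by peeling. Each remaining active cluster lists up to $2\alpha+1$ distinct remaining neighbors by repeated minimum aggregations. If it has at most $2\alpha$, it selects one query edge to each of them and retires. At least half of the remaining clusters retire in every iteration, so $O(\log n)$ iterations suffice.

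Every edge of $Q_j$ is represented once or twice. Thus (A1) and (A2) hold with $t=1$ and $\gamma=\alpha$. All steps now use only the primitives of Fact 15(a) and exchanges between neighbors. The rest of the proof is as for Theorem 1.

(b) On a PRAM, an MST, an aggregation and a tree computation each take $\tilde O(m)$ work and polylogarithmic depth [16]. So does an exchange between neighbors. Sorting selects exactly one edge per key, or one query edge per edge of $Q_j$ in the minor-free case. The algorithm uses $\tilde O(1/\varepsilon^2)$ such operations.

(c) We use the reweighting of Bartal, Filtser and Neiman [2]. Let $C$ be the constant lightness bound of Theorem 1 for $k=\lceil\log_2n\rceil$ and $\varepsilon=1/2$. Multiply the weights of all edges outside $T$ by $\lceil C/\eta\rceil$. Then $T$ remains an MST, and we run the algorithm with it.

The output contains $T$, and its other edges have original weight at most $\eta W$ in total. Reweighting increases each weight by a factor between $1$ and $\lceil C/\eta\rceil$, so the stretch for the original weights is $O(\eta^{-1}\log n)$. ∎

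## 4 Future work

Our lightness bound exceeds the existential bound $O(n^{1/k}/\varepsilon)$ by a factor $\varepsilon^{-2}\log\frac1\varepsilon$. Part of this gap comes from running the passes independently, so closing it may require a tree that several scales can share. We also leave open whether Theorem 1 can be achieved deterministically. Finally, when $k$ is constant, Step (iii) is the only step for which we need more than $\tilde O(1/\varepsilon)$ primitives of Fact 15(a) per phase. Removing that exception would make the algorithm fast on every network in which aggregation is fast.

## References

[1] I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. *Discrete Comput. Geom.*, 1993.

[2] Y. Bartal, A. Filtser and O. Neiman. On notions of distortion and an almost minimum spanning tree with constant average distortion. *SODA*, 2016.

[3] S. Baswana and S. Sen. A simple and linear time randomized algorithm for computing sparse spanners in weighted graphs. *Random Struct. Algorithms*, 2007.

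[4] G. Bodwin. An alternate proof of near-optimal light spanners. *SOSA*, 2024.

[5] G. Borradaile, H. Le and C. Wulff-Nilsen. Minor-free graphs have light spanners. *FOCS*, 2017.

[6] B. Chandra, G. Das, G. Narasimhan and J. Soares. New sparseness results on graph spanners. *SoCG*, 1992.

[7] S. Chechik and C. Wulff-Nilsen. Near-optimal light spanners. *ACM Trans. Algorithms*, 2018.

[8] M. Damian, S. Pandit and S. Pemmaraju. Local approximation schemes for topology control. *PODC*, 2006. arXiv:0803.2174.

[9] A. Das Sarma, S. Holzer, L. Kor, A. Korman, D. Nanongkai, G. Pandurangan, D. Peleg and R. Wattenhofer. Distributed verification and hardness of distributed approximation. *SIAM J. Comput.*, 2012.

[10] M. Elkin, A. Filtser and O. Neiman. Distributed construction of light networks. *PODC*, 2020.

[11] M. Elkin and O. Neiman. Efficient algorithms for constructing very sparse spanners and emulators. *SODA*, 2017.

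[12] D. Eppstein and H. Khodabandeh. Distributed construction of lightweight spanners for unit ball graphs. *DISC*, 2022.

[13] S. Forster, M. Grösbacher and T. de Vos. An improved random shift algorithm for spanners and low diameter decompositions. *OPODIS*, 2021.

[14] M. Ghaffari and B. Haeupler. Low-congestion shortcuts for graphs excluding dense minors. *PODC*, 2021.

[15] M. Ghaffari and G. Zuzic. Universally-optimal distributed exact min-cut. *PODC*, 2022.

[16] J. JáJá. *An Introduction to Parallel Algorithms*. Addison-Wesley, 1992.

[17] S. Kutten and D. Peleg. Fast distributed construction of small $k$-dominating sets and applications. *J. Algorithms*, 1998.

[18] H. Le and S. Solomon. A unified framework for light spanners. *STOC*, 2023.

[19] G. L. Miller, R. Peng, A. Vladu and S. C. Xu. Improved parallel algorithms for spanners and hopsets. *SPAA*, 2015.

[20] D. Peleg. *Distributed Computing: A Locality-Sensitive Approach*. SIAM, 2000.

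[21] A. Thomason. An extremal function for contractions of graphs. *Math. Proc. Cambridge Philos. Soc.*, 1984.
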